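# Mesh refinement versus vanishing noise in Bayesian inverse problems: uniform limits and sharp thresholds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Katsevich proved that finite-difference posteriors on the circle, with mesh $1/N$ and information $\tau$, have a Gaussian continuum limit when $N^2\ll\tau\le e^{o(N)}$. We prove that for smoothing forward operators the mesh limit is uniform in $\tau$, in every dimension, so no relation between $N$ and $\tau$ is needed. On the circle we find the exact order of the error. For non-smoothing operators in dimension $d\ge2$ a relation can be needed, and we find the sharp thresholds. At the critical scale the posterior is still asymptotically Gaussian, but it is governed by a Gaussian average of the log-likelihood.

## 1. Setting

Let $\mathbb T=(\mathbb R/\mathbb Z)^d$. We write $\|\cdot\|$ for the norm of $L^2=L^2(\mathbb T)$ and for operator norms. For $t$ in the cell $i/N+[0,1/N)^d$, put $[t]_N=i/N$. Let $V_N\subset L^2$ be the space of cellwise constant functions and $P_N$ the orthogonal projection onto it. Put $L=I-\Delta$ and $L_N=I-\Delta_N$, where $\Delta_N$ is the nearest-neighbour finite-difference Laplacian on $V_N$.

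**Standing assumptions.**

- $K$ is a bounded operator on $L^2$, $g\in C(\mathbb T)$, and $\rho>0$ is fixed.
- The aperture $w\in L^\infty(\mathbb R^d)$ has compact support and integral $1$.
- For some $h_0>0$, the functions $\Phi,\partial_p\Phi,\partial_p^2\Phi$ are continuous on $\{(p,v,t):|v-g(t)|\le h_0\}$, and $\partial_p^2\Phi\ge0$ there. All later conditions on $\Phi$ refer to this set.

Define
$$A_Nh(t)=\int w(z)\,h([t]_N+z/N)\,dz,\qquad \varphi_N(p,t)=\Phi(p,A_Ng(t),[t]_N),\qquad \varphi(p,t)=\Phi(p,g(t),t).$$
We take $N\ge N_0$, with $N_0$ so large that $\Phi$ is evaluated only on the set above. Primes on $\varphi$ denote $p$-derivatives, and we suppress the argument $t$. Put
$$J_N(f)=\int\varphi_N(A_NKf)+\frac\rho2\langle f,L_Nf\rangle\quad(f\in V_N),\qquad J(f)=\int\varphi(Kf)+\frac\rho2\|f\|_{H^1}^2 .$$
The posterior $\mu_{N,\tau}$ has density proportional to $e^{-\tau J_N}$ on $V_N$. For $d=1$ it is the reconstructed posterior of [1], with $\kappa=\rho\tau$.

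Let $u_N$ (the MAP estimate) and $u_*$ minimize $J_N$ and $J$. Let $Q_N$ and $Q=K^*\varphi''(Ku_*)K+\rho L$ be the Hessians at these points. The index $N=\infty$ denotes continuum objects, so $u_\infty=u_*$ and $Q_\infty=Q$.

The state space is $\mathcal X=L^2$ if $d=1$, and $\mathcal X=H^{-\alpha}$ with any fixed $\alpha>d/2-1$ if $d\ge2$. Weak convergence $\Rightarrow$ and the Wasserstein distances $\mathcal W_q$ of laws of fields refer to $\mathcal X$.

We sometimes assume the following bound, which holds for Gaussian, logistic and log-link Poisson data:
$$\partial_p^2\Phi\le Me^{M|p|}.\tag{E}$$

## 2. Known and new results

### 2.1 Previous results

Katsevich [1] treats $d=1$. He assumes that $K,K^*:L^2\to C$ are bounded and that $\Phi$ is bounded below and satisfies a local third-derivative bound. He proves:

- $\mu_{N,\tau}\Rightarrow\mu_{\infty,\tau}$ for each fixed $\tau$.
- $\mu_{N,\tau_N}\Rightarrow\delta_{u_*}$ if $\tau_N/N\to\infty$.
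- $\sqrt{\tau_N}(f-u_N)\Rightarrow\mathcal N(0,Q^{-1})$ if $N^2/\tau_N\to0$ and $(\log\tau_N)/N\to0$, under an extra hypothesis on $w$ or $K^*$.

He also shows that the iterated limit gives the same Gaussian law. No rates of convergence to the continuum are given, and higher dimensions are left open.

The best general bounds I know compare a posterior with an approximation on the same $n$-dimensional space (here $n=N^d$). Up to model-dependent factors, their total variation (TV) errors are as follows.

- The Laplace approximation has error $\mathsf p/\sqrt\tau$, where $\mathsf p$ is an effective dimension (Katsevich–Spokoiny [3], improving [2]). This bound is dimension-free for a class of smoothing operators.
- A skew-symmetric correction has error $\mathsf p^2/\tau$ (Peiretti–Kasprzak [4]).
- Corrections of order $k$ have error $n^{k+1}/\tau^k$ (Katsevich–Katsevich [5]).

### 2.2 Smoothing operators

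Let $\pi_{N,\tau}$ be the law of $\sqrt\tau(f-u_N)$ under $\mu_{N,\tau}$, and put $\pi_{N,\infty}=\mathcal N(0,Q_N^{-1})$. The continuum posterior $\mu_{\infty,\tau}$ is defined in Section 4 and agrees with that of [1] when $d=1$.

**Theorem A.** *Let $K:L^2\to L^\infty$ be bounded. If $d\ge2$, assume (E). Then $u_N\to u_*$ in $L^2$, and for all $\tau_0>0$ and $1\le q<\infty$,*
$$\lim_{N\to\infty}\ \sup_{\tau_0\le\tau\le\infty}\mathcal W_q(\pi_{N,\tau},\pi_{\infty,\tau})=0,\qquad \lim_{\tau\to\infty}\ \sup_{N_0\le N\le\infty}(\mathcal W_q+\mathrm{TV})(\pi_{N,\tau},\pi_{N,\infty})=0 .$$
*In particular, for **every** sequence $\tau_N\to\infty$, we have $\mu_{N,\tau_N}\to\delta_{u_*}$ and $\pi_{N,\tau_N}\to\mathcal N(0,Q^{-1})$ in $\mathcal W_q$.*

This contains the three main results of [1], in a stronger topology. It removes all the growth conditions on $\tau_N$, the hypotheses on $K^*$, the extra hypothesis on $w$, and the third derivative. Only the TV assertion has a counterpart in [2, 3], for $C^3$ likelihoods.

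**Theorem B.** *Let $d=1$, let $K:L^2\to\mathrm{Lip}(\mathbb T)$ be bounded, and let $g$ be Lipschitz. Suppose $\partial_p\Phi$ and $\partial_p^2\Phi$ are $C^1$ in $(p,v,t)$, with gradients bounded by $Me^{M|p|}$. For large $N$, uniformly in $\tau\ge1$:*

**(a)** $\mathcal W_1(\pi_{N,\tau},\pi_{\infty,\tau})\asymp N^{-1/2}$.

**(b)** *$\mathcal W_1(\pi_{N,\tau},\mathcal N(0,Q^{-1}))\lesssim N^{-1/2}+\tau^{-1/2}$. The matching lower bound holds for large $\tau$ if $K^*(\nu\varphi'''(Ku_*))\ne0$, where $\nu(t)$ is the variance of $(K\xi)(t)$ for $\xi\sim\mathcal N(0,Q^{-1})$.*

**(c)** *If $u_*$ is not constant, then $\|u_N-u_*\|\asymp1/N$. In that case, for $\tau_N\to\infty$, we have $\sqrt{\tau_N}(f-u_*)\Rightarrow\mathcal N(0,Q^{-1})$ if and only if $\tau_N=o(N^2)$.*

### 2.3 Operators that need not smooth

Assume one of the following.

- **(H1)** $K$ is any bounded operator on $L^2$, and $\partial_p^2\Phi\le M$.
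- **(H2)** $K=I$, $w=1_{[0,1)^d}$, and (E) holds.

Let $\sigma_N^2(t)$ be the variance of $(A_NKf)(t)$ for $f\sim\mathcal N(0,(\rho L_N)^{-1})$, and put $\Sigma_N=\max_t\sigma_N^2(t)$. If $K$ commutes with translations, then $\sigma_N^2\equiv\Sigma_N$.

For a bounded measurable $s\ge0$ on $\mathbb T$ and a standard normal variable $\zeta$, put
$$\varphi^s(p,t)=\mathbb E\,\varphi\big(p+\sqrt{s(t)}\,\zeta,\,t\big).$$
Define $\varphi_N^s$ in the same way. Let $J^s$ and $J_N^s$ be $J$ and $J_N$ with these averaged potentials.

**Theorem C.** *Let $d\ge1$ and assume (H1) or (H2). Suppose that $\tau_N\to\infty$, that $\Sigma_N/\tau_N$ is bounded, and that $s_N:=\sigma_N^2/\tau_N\to s$ in measure. Let $f\sim\mu_{N,\tau_N}$ have mean $\bar f_N$.*

**(a)** *$J^s$ has a unique minimizer $u^s$, the function $b=(\varphi^s)''(Ku^s)$ is bounded, and $\bar f_N\to u^s$ in $L^2$. Moreover*
$$\mu_{N,\tau_N}\Rightarrow\delta_{u^s},\qquad \sqrt{\tau_N}(f-\bar f_N)\Rightarrow\mathcal N\big(0,(K^*bK+\rho L)^{-1}\big).$$

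**(b)** *Let $d\le3$. Let $\tilde u_N$ minimize $J_N^{s_N}$, and let $\tilde Q_N$ be its Hessian there. Then*
$$\mathrm{KL}\big(\mu_{N,\tau_N}\,\big|\,\mathcal N(\tilde u_N,(\tau_N\tilde Q_N)^{-1})\big)\to0 .$$

**(c)** *Suppose that $\Sigma_N/\tau_N\to0$, that $\partial_p^3\Phi$ is continuous, and that $|\partial_p^3\Phi|$ obeys the bound assumed for $\partial_p^2\Phi$. Then $\|\bar f_N-u_N\|\lesssim\Sigma_N/\tau_N$. Hence $\pi_{N,\tau_N}\Rightarrow\mathcal N(0,Q^{-1})$ if $\Sigma_N^2/\tau_N\to0$. If $\Sigma_N\to\infty$ and $\sigma_N^2/\Sigma_N\to\omega$ in measure, then*
$$\frac{\tau_N}{\Sigma_N}(\bar f_N-u_N)\to-\tfrac12Q^{-1}K^*\big(\omega\,\varphi'''(Ku_*)\big)\quad\text{in }L^2 .$$

Neither of the thresholds $\Sigma_N$ and $\Sigma_N^2$ can be improved.

**Corollary D.** *Let $d\ge2$, assume (H2) with Poisson data $\Phi=e^p-vp$, and let $\inf_N\tau_N>0$. Then $\Sigma_N\asymp\log N$ for $d=2$ and $\Sigma_N\asymp N^{d-2}$ for $d\ge3$, and:*

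1. *The posteriors $\mu_{N,\tau_N}$ are tight if and only if $\Sigma_N/\tau_N$ is bounded. In particular, there is no continuum limit at fixed $\tau$.*
2. *$\mu_{N,\tau_N}\Rightarrow\delta_{u_*}$ if and only if $\tau_N/\Sigma_N\to\infty$.*
3. *$\pi_{N,\tau_N}\Rightarrow\mathcal N(0,Q^{-1})$ if and only if $\tau_N/\Sigma_N^2\to\infty$.*

In this model, Theorem C(b) gives an explicit Gaussian approximation with vanishing TV error already at $\tau\asymp\log n$ for $d=2$, and at $\tau\asymp n^{1/3}$ for $d=3$. At these scales the posterior and its usual Laplace approximation concentrate at different points. So no bound on the usual Laplace approximation can give this result.

**Sources of ideas.** The Cameron–Martin argument in Section 4 is classical and is used in [1] for $N=\infty$. Log-Sobolev inequalities are applied to Laplace approximations in [6]. Section 6 draws on the variance method for convex lattice fields [7] and on second-order Poincaré inequalities [8]. Hairer and Weber [9] found a modified action for the stochastic Allen–Cahn equation when noise and cutoff are balanced. Van Niekerk and Rue [10] use Gaussian-averaged log-likelihoods as a computational correction to the Laplace mean.

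## 3. Preliminaries

Throughout, $\varepsilon=\tau^{-1/2}$, and constants $c,C$ do not depend on $N$ or $\tau$. Put
$$S_N=(\rho L_N)^{-1/2}P_N,\qquad S=(\rho L)^{-1/2},\qquad B_N=A_NKS_N,\qquad B=KS .$$
The substitution $f=S_Nx$ turns $J_N$ into the $1$-strongly convex functional
$$\Gamma_N(x)=\tfrac12\|x\|^2+\int\varphi_N(B_Nx),\qquad \nabla\Gamma_N(x)=x+B_N^*\varphi_N'(B_Nx).$$
For bounded $b\ge0$ we have $(K^*bK+\rho L)^{-1}=S(I+B^*bB)^{-1}S$. For finite $N$ we can write $B_Nx(t)=\langle a_N(t),x\rangle$, where $a_N(t)\in V_N$ and $\|a_N(t)\|^2=\sigma_N^2(t)$.

Let $\mathfrak S_q$ denote the Schatten classes, and write $\mathrm{HS}=\mathfrak S_2$.

**Lemma 1.**

1. *$S_N\to S$ and $B_N\to B$ in $\mathfrak S_q$ for every $q>d$. If $K\in\mathrm{HS}$, then $B_N\to B$ in HS.*
2. *$S_N\to S$ in $\mathrm{HS}(L^2,\mathcal X)$.*
3. *For each $\delta>0$ there are finitely many $\psi_j\in C(\mathbb T)$ such that, for all large $N$ and all $z\in L^2$,*
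$$\|B_N^*z\|^2\le\delta\|z\|^2+\sum_j\langle z,\psi_j\rangle^2.\tag{1}$$

*Proof.* (1) After complexification, the functions $e_k^N(t)=e^{2\pi ik\cdot[t]_N}$, for $k\in\mathbb Z^d\cap(-N/2,N/2]^d$, form an orthonormal eigenbasis of $L_N$. The eigenvalues satisfy
$$1+16|k|^2\le\lambda_k^N=1+4N^2\sum_j\sin^2(\pi k_j/N)\le\lambda_k:=1+4\pi^2|k|^2.\tag{2}$$
For fixed $k$, we have $e_k^N\to e_k:=e^{2\pi ik\cdot t}$ and $\lambda_k^N\to\lambda_k$. The modes $|k|>R$ contribute at most $C(\sum_{|k|>R}|k|^{-q})^{1/q}$ to the $\mathfrak S_q$ norm of $S_N$ or $S$. Hence $S_N\to S$ in $\mathfrak S_q$.

Next, $|A_Nh(t)|$ is at most a constant times the average of $|h|$ over a ball of radius $C/N$ about $t$. So the $A_N$ are uniformly bounded on $L^2$ and on $L^\infty$. Also $A_Nh\to h$ uniformly for continuous $h$, so $A_N\to I$ strongly on $L^2$. By finite-rank approximation, $(A_N-I)T\to0$ in any Schatten class containing $T$. Both claims about $B_N$ now follow from
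$$B_N-B=A_NK(S_N-S)+(A_N-I)KS.\tag{3}$$

(2) For $d=1$, take $q=2$. For $d\ge2$, choose $q>d$ with $1/q':=1/2-1/q<\alpha/d$. Then $L^{-\alpha/2}\in\mathfrak S_{q'}$, and Hölder's inequality for Schatten norms applies.

(3) Since $B$ is compact, there is a projection $\Pi$ onto finitely many Fourier modes with $2\|(I-\Pi)B_N\|^2\le\delta$ for large $N$. Then $\|B_N^*z\|^2\le\delta\|z\|^2+C\|\Pi z\|^2$. ∎

For $j\le2$, $\varphi_N^{(j)}\to\varphi^{(j)}$ uniformly on each set $[-R,R]\times\mathbb T$. Write $\mathbf L^q=L^q(\mathbb P\otimes dt)$. Uniform continuity on compact sets and uniform integrability give the following principle.

**(V)** If $p_N-\tilde p_N\to0$ in measure and $\tilde p_N$ is bounded in $\mathbf L^2$, then $\varphi_N^{(j)}(p_N)-\varphi^{(j)}(\tilde p_N)\to0$ in measure. If this difference is bounded in $\mathbf L^{2q}$, it tends to $0$ in $\mathbf L^q$.

## 4. Proof of Theorem A

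A bounded operator $T:L^2\to L^\infty$ satisfies $\sum_j(Th_j)(t)^2\le\|T\|_{2\to\infty}^2$ a.e., for any orthonormal basis $(h_j)$. To see this, apply the operator bound to rational finite combinations of the $h_j$. Thus $K\in\mathrm{HS}$, the kernel $a_N$ exists also for $N=\infty$, and $\|a_N(t)\|\le C$ for all $N\le\infty$ and a.e. $t$.

**Minimizers.** Each $\Gamma_N$, $N\le\infty$, is $C^1$ and strongly convex on $L^2$. Let $x_N$ be its minimizer and put $r_N=B_Nx_N$. Then
$$x_N=-B_N^*\varphi_N'(r_N),\qquad u_N=S_Nx_N.\tag{4}$$
The functions $B_Nx_\infty$ are uniformly bounded and converge to $r_\infty$ in $L^2$. By strong convexity and (V),
$$\|x_N-x_\infty\|\le\|\nabla\Gamma_N(x_\infty)\|=\|B_N^*\varphi_N'(B_Nx_\infty)-B^*\varphi'(r_\infty)\|\to0.\tag{5}$$
So $u_N\to u_*$ and $r_N\to r_\infty$ in $L^2$, and $\|r_N\|_\infty\le C$.

**One probability space for all posteriors.** Let $W=\sum_j\zeta_jh_j$ be white noise, with $\zeta_j$ independent standard normal variables. Put $Y_N=S_NW\in\mathcal X$ and $X_N=B_NW\in L^2$. By Lemma 1 and the equivalence of Gaussian moments, $Y_N\to Y_\infty$ in $L^q(\mathbb P;\mathcal X)$ for all $q<\infty$, and $X_N\to X_\infty$ in $\mathbf L^2$. Each $X_N(t)$ is centred Gaussian with variance at most $C$.

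For finite $N$, the posterior $\mu_{N,\tau}$ is the law of $\varepsilon Y_N$ under the probability measure proportional to
$$\exp\Big(-\varepsilon^{-2}\int\varphi_N(\varepsilon X_N)\Big)\,d\mathbb P .$$
We use the same formula to define $\mu_{\infty,\tau}$. When $d=1$ we have $X_\infty=KY_\infty$, so this is the continuum posterior of [1].

Shift $W$ by $x_N/\varepsilon$. The Cameron–Martin formula [11] contributes a constant times $e^{-\langle x_N,W\rangle/\varepsilon}$. By (4), $\langle x_N,W\rangle=-\int\varphi_N'(r_N)X_N$. Taylor's formula then shows that $\pi_{N,\tau}$ is the law of $Y_N$ under $F_{N,\varepsilon}\,d\mathbb P$, where
$$F_{N,\varepsilon}=\frac{e^{-R_{N,\varepsilon}}}{\mathbb Ee^{-R_{N,\varepsilon}}},\qquad R_{N,\varepsilon}=\int_{\mathbb T}\int_0^1(1-\theta)\,\varphi_N''(r_N+\theta\varepsilon X_N)\,X_N^2\,d\theta\,dt\ \ge0.\tag{6}$$
At $\varepsilon=0$ this is a quadratic tilt, and the law of $Y_N$ is $\pi_{N,\infty}$.

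**Joint continuity.** We claim that $R_{N,\varepsilon}$ is a.s. finite and is continuous in probability on the compact space $\{N_0,\dots,\infty\}\times[0,\tau_0^{-1/2}]$. Let $(N_k,\varepsilon_k)\to(N,\varepsilon)$. As in (V), the integrands in (6) converge in measure with respect to $\mathbb P\otimes dt\otimes d\theta$.

- Under (E), the Gaussian bound on $X_N(t)$ makes the integrands bounded in $L^2$. Hence they converge in $L^1$.
- If $d=1$, then $\|X_N\|_\infty\le C\|Y_N\|$. On the event $\{\|Y_{N_k}\|+\|Y_N\|\le M'\}$ the integrands are uniformly bounded, so the expectation of $|R_{N_k,\varepsilon_k}-R_{N,\varepsilon}|$ over this event tends to $0$. The complement has probability at most $C/M'$.

This proves the claim. Since $0<e^{-R_{N,\varepsilon}}\le1$, the normalizing constant in (6) is positive and continuous, and hence bounded below. In particular $\mu_{\infty,\tau}$ is well defined. Moreover $F_{N,\varepsilon}$ is uniformly bounded and continuous in $L^2(\mathbb P)$.

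Consequently $\mathbb E[\psi(Y_N)F_{N,\varepsilon}]$ is continuous in $(N,\varepsilon)$ for every continuous $\psi:\mathcal X\to\mathbb R$ of polynomial growth. This gives continuity of $\pi_{N,\tau}$ in $\mathcal W_q$ [12, Theorem 6.9]. Also $\mathrm{TV}(\pi_{N,\tau},\pi_{N,\infty})\le\mathbb E|F_{N,\varepsilon}-F_{N,0}|$. Continuous maps on a compact metric space are uniformly continuous, which gives both limits. The last assertion follows from these limits and $u_N\to u_*$. ∎

## 5. Proof of Theorem B

**Operator estimates.** For coefficient vectors $\gamma=(\gamma_k)_{-N/2<k\le N/2}$, define isometries $U\gamma=\sum\gamma_ke_k$ and $U_N\gamma=\sum\gamma_ke_k^N$. Let $D$ and $D_N$ be diagonal, with entries $(\rho\lambda_k)^{-1/2}$ and $(\rho\lambda_k^N)^{-1/2}$.

The step function $U_N\gamma$ samples $U\gamma$, so $\|(U_N-U)\gamma\|\le N^{-1}\|\partial_tU\gamma\|$. Hence $\|(U_N-U)D\|\le C/N$. Also $0\le\lambda_k-\lambda_k^N\le Ck^4/N^2$, which gives $\|D_N-D\|\le C/N$. Therefore
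$$S_N-UDU^*=U_N(D_N-D)U_N^*+(U_N-U)DU_N^*+UD(U_N-U)^*$$
has norm at most $C/N$. Its rank is at most $2N$. Adding the Fourier tail of $S$, and then using (3) with $K:L^2\to\mathrm{Lip}$, we obtain
$$\|S_N-S\|\le C/N,\qquad\|S_N-S\|_{\mathrm{HS}}\le CN^{-1/2},\qquad\|B_N-B\|_{2\to\infty}\le C/N .$$

**Upper bounds.** For $j=1,2$, the hypotheses give
$$|\varphi_N^{(j)}(p)-\varphi^{(j)}(\tilde p)|\le Ce^{M(|p|+|\tilde p|)}\big(|p-\tilde p|+1/N\big).$$
By (5), $\|x_N-x_\infty\|$, $\|u_N-u_*\|$ and $\|r_N-r_\infty\|_\infty$ are all $O(1/N)$. The Gaussian variable $X_N(t)-X_\infty(t)$ has standard deviation $O(1/N)$. So (6) and Hölder's inequality give
$$\|R_{N,\varepsilon}-R_{\infty,\varepsilon'}\|_{L^2(\mathbb P)}\le C\big(1/N+|\varepsilon-\varepsilon'|\big),\qquad\varepsilon,\varepsilon'\in[0,1].$$
The same bound holds for $F$, since $R\ge0$ and the normalizing constants are bounded below. For $1$-Lipschitz $\psi$ with $\psi(0)=0$,
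$$\big|\mathbb E\psi(Y_N)F_{N,\varepsilon}-\mathbb E\psi(Y_\infty)F_{\infty,\varepsilon'}\big|\le C\,\mathbb E\|Y_N-Y_\infty\|+C\|F_{N,\varepsilon}-F_{\infty,\varepsilon'}\|_{L^2(\mathbb P)}\le C\big(N^{-1/2}+|\varepsilon-\varepsilon'|\big).$$
Kantorovich duality gives the upper bounds in (a) and (b).

**Lower bound in $N$.** The Gaussian vector $G=(I-P_N)Y_\infty$ satisfies $\mathbb E\|G\|^2\ge c/N$. Indeed, $P_N$ has rank $N$ and the $j$-th singular value of $S$ is of order $1/j$. The covariance of $G$ has norm $\|(I-P_N)(S-S_N)\|^2\le C/N^2$, so $\operatorname{Var}\|G\|^2\le CN^{-2}\,\mathbb E\|G\|^2$.

By Chebyshev's inequality, $\mathbb P(\|G\|^2<c/(2N))\to0$. Since $F_{\infty,\varepsilon'}\le C$, every probability measure on $V_N$ is at $\mathcal W_1$-distance at least $\mathbb E[\|G\|F_{\infty,\varepsilon'}]\gtrsim N^{-1/2}$ from $\pi_{\infty,\tau'}$, for all $\tau'\in[1,\infty]$. This proves (a).

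**Lower bound in $\tau$.** Dominated convergence gives, in $L^2(\mathbb P)$,
$$R_{\infty,\varepsilon}=R_{\infty,0}+\frac\varepsilon6\int\varphi'''(r_\infty)X_\infty^3+o(\varepsilon).$$
By Wick's formula, the mean of $\pi_{\infty,\tau}$ is $-\frac\varepsilon2Q^{-1}K^*(\nu\varphi'''(r_\infty))+o(\varepsilon)$. Under the stated condition, the distance in (b) is thus at least $c\varepsilon-CN^{-1/2}$, by (a). It is also at least $cN^{-1/2}$. Together these prove (b).

**The centre.** By (4), $u_*\in H^2\subset C^1$. If $u_*$ is not constant, then
$$\|u_N-u_*\|\ge\|(I-P_N)u_*\|\sim\frac{\|\partial_tu_*\|}{\sqrt{12}\,N}.$$
By Theorem A, centring at $u_*$ gives the limit $\mathcal N(0,Q^{-1})$ exactly when $\sqrt{\tau_N}\|u_N-u_*\|\to0$. This proves (c). ∎

## 6. Proof of Theorem C

Put $\varepsilon=\tau_N^{-1/2}$. Let $x\in V_N$ have density proportional to $e^{-\Gamma_N/\varepsilon^2}$, so that $f=S_Nx$. Suppressing $N$, write
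$$m=\mathbb Ex,\qquad y=B_Nx,\qquad\bar y=B_Nm .$$

Since $\nabla^2\Gamma_N\ge I$, the following standard facts hold [13]. They are the Poincaré (Brascamp–Lieb) inequality, the Herbst bound, and integration by parts:
$$\mathbb E\|F-\mathbb EF\|^2\le\varepsilon^2\,\mathbb E\|\nabla F\|_{\mathrm{HS}}^2,\tag{P}$$
$$\mathbb Ee^{\langle h,x-m\rangle}\le e^{\varepsilon^2\|h\|^2/2},\tag{G}$$
$$\mathbb E[F\langle\nabla\Gamma_N,h\rangle]=\varepsilon^2\,\mathbb E\langle\nabla F,h\rangle.\tag{I}$$
Here $h\in V_N$, and $F=F(x)$ is $C^1$, with $F$ and $\nabla F$ of at most exponential growth. In (P), $F$ may be vector-valued.

For a Gaussian $\gamma=\mathcal N(m',\varepsilon^2H^{-1})$ on $V_N$ with $H\ge I$, Talagrand's inequality and the Gaussian log-Sobolev inequality [13] give
$$\min_{x'\sim\gamma}\mathbb E\|x-x'\|^2\le2\varepsilon^2\,\mathrm{KL}(\operatorname{law}x\,|\,\gamma)\le\mathbb E\|\nabla\Gamma_N(x)-H(x-m')\|^2,\tag{T}$$
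where the minimum is over couplings.

We first show that $x$ is close to the prior translated to the posterior mean. Let $x^0\sim\mathcal N(m,\varepsilon^2I)$ on $V_N$ be optimally coupled with $x$. Put $y^0=B_Nx^0$ and $y^\theta=(1-\theta)y^0+\theta y$ for $0\le\theta\le1$.

### Step 1. Uniform bounds

By (I) with $F=1$,
$$m=-B_N^*\,\mathbb E\varphi_N'(y).\tag{7}$$
By (G) and convexity of the exponential,
$$\mathbb Ee^{\lambda(y^\theta(t)-\bar y(t))}\le e^{\lambda^2s_N(t)/2}\qquad(\lambda\in\mathbb R).\tag{8}$$
The functions $s_N$ are uniformly bounded, and $\varphi_N'$ is nondecreasing with at most exponential growth. So, pointwise in $t$,
$$-\bar y\,\mathbb E\varphi_N'(y)\le-\bar y\,\mathbb E\varphi_N'(y-\bar y)\le C|\bar y|.\tag{9}$$

Under (H1), (7) and (9) give $\|m\|^2\le C\|\bar y\|\le C\|m\|$. Hence $\|\bar y\|\le C$.

Under (H2), $B_N=S_N$ and (7) reads $\rho L_N\bar y=-\mathbb E\varphi_N'(y)$. On a cell where $|\bar y|$ is largest, $\bar y\,L_N\bar y\ge\bar y^2$. So (9) gives $\|\bar y\|_\infty\le C$. The same argument, with $y-\bar y$ replaced by $0$ or by $\sqrt{s_N}\zeta$, bounds $\|u_N\|_\infty$ and $\|\tilde u_N\|_\infty$.

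In both cases (8) now yields, uniformly in $N$ and $\theta$,
$$\mathbb E\|y^\theta\|^2+\mathbb E\|\varphi_N'(y^\theta)\|^2+\sup_t\mathbb E\,\varphi_N''(y^\theta(t))^4\le C.\tag{10}$$
The same bound holds with $\varphi$ in place of $\varphi_N$. By (7), (10) and Lemma 1, the sequence of means $m$ is precompact in $L^2$.

### Step 2. The coupling

By (T) and (7),
$$\mathbb E\|x-x^0\|^2\le\mathbb E\big\|B_N^*\big(\varphi_N'(y)-\mathbb E\varphi_N'(y)\big)\big\|^2.\tag{11}$$
By (P) and (10),
$$\operatorname{Var}\varphi_N'(y(t))\le C\varepsilon^2\Sigma_N,\qquad \operatorname{Var}\langle\psi,\varphi_N'(y)\rangle\le C\varepsilon^2\|\psi\|^2 .$$
Applying (1), for each $\delta>0$ and all large $N$ we get
$$\mathbb E\|x-x^0\|^2\le\varepsilon^2(C\delta\,\Sigma_N+C_\delta).\tag{12}$$
Since $\varepsilon^2\Sigma_N$ is bounded and $\varepsilon\to0$, it follows that $y-y^0\to0$ in $\mathbf L^2$.

### Step 3. The limit of the mean

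Pass to a subsequence along which $m\to m_\infty$. Then $\bar y\to r:=Bm_\infty$ in $L^2$. By (V), (10) and Step 2, for $j=1,2$ and each $\theta$,
$$\varphi_N^{(j)}(y^\theta)-\varphi^{(j)}(y^0)\to0\quad\text{in }\mathbf L^j.\tag{13}$$
The variable $y^0(t)$ has the law of $\bar y(t)+\sqrt{s_N(t)}\,\zeta$, which converges in measure to $r+\sqrt s\,\zeta$. The same argument therefore gives
$$\mathbb E\varphi^{(j)}(y^0)\to(\varphi^s)^{(j)}(r)\quad\text{in }L^j.\tag{14}$$

Thus $\mathbb E\varphi_N'(y)\to(\varphi^s)'(r)$ in $L^1$, and by (10) also weakly in $L^2$. Passing to the limit in (7) gives $m_\infty=-B^*(\varphi^s)'(r)$. By convexity of $\varphi^s$,
$$J^s(Sh)\ge J^s(Sm_\infty)+\tfrac12\|h-m_\infty\|^2\qquad(h\in L^2).$$
The value $J^s(Sm_\infty)$ is finite, because $\varphi^s$ grows at most quadratically under (H1) and $r$ is bounded under (H2).

So $u^s=Sm_\infty$ is the unique minimizer of $J^s$, and the whole sequence converges. In particular $\bar f_N=S_Nm\to u^s$. The function $b=(\varphi^s)''(r)$ is bounded under either hypothesis.

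### Step 4. The random Hessian averages out

Let $b_N\ge0$ be any uniformly bounded deterministic functions with $b_N\to b$ in $L^2$. Put
$$H_N=I+B_N^*b_NB_N,\qquad\beta^\theta=\varphi_N''(y^\theta)-b_N .$$
The operator $H_N$ preserves $V_N$. Since $B$ is compact, $H_N\to H:=I+B^*bB$ in norm. By (10), $\sup_t\mathbb E\beta^\theta(t)^2\le C$. We claim that
$$\mathbb E\langle\beta^\theta,\psi\rangle^2\to0\qquad(\psi\in L^2).\tag{15}$$

By (13) and (14), it suffices to show that $\operatorname{Var}\langle\varphi''(y^0),\psi\rangle\to0$. Fix $\delta>0$. By (10), truncation and uniform approximation, there is $\chi\in C_c^\infty(\mathbb R\times\mathbb T)$ with $\mathbb E\|\varphi''(y^0)-\chi(y^0)\|^2\le\delta$ for all $N$. The Gaussian Poincaré inequality gives $\operatorname{Var}\langle\chi(y^0),\psi\rangle\le C_\chi\varepsilon^2\|\psi\|^2\to0$. This proves (15).

If $\psi_N$ converges in $L^2$, then $\mathbb E\|\beta^\theta\psi_N\|^2\le C$. So (1) and (15) imply
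$$\mathbb E\|B_N^*(\beta^\theta\psi_N)\|^2\to0.\tag{16}$$

If $d\le3$, then $B_N\to B$ in $\mathfrak S_4$. Hence the integral kernels $c_N$ of $B_NB_N^*$ converge in $L^2(\mathbb T\times\mathbb T)$, and their squares converge in $L^1$. The kernels $\mathbb E[\beta^\theta(t)\beta^\theta(t')]$ are uniformly bounded. By (15) they tend to $0$ against product functions, and hence weak-$*$ in $L^\infty$. Therefore
$$\mathbb E\|B_N^*\beta^\theta B_N\|_{\mathrm{HS}}^2=\iint c_N(t,t')^2\,\mathbb E[\beta^\theta(t)\beta^\theta(t')]\,dt\,dt'\to0\qquad(d\le3).\tag{17}$$
These quantities are also bounded uniformly in $\theta$.

Finally, put
$$\xi=(x-m)/\varepsilon,\qquad E_N=\varepsilon^{-1}\nabla\Gamma_N(x)-H_N\xi .$$
The vector $E_N$ is centred, and its Jacobian in $x$ is $\varepsilon^{-1}B_N^*\beta^1B_N$. By (P), (16) and (17),
$$\mathbb E\langle E_N,h_N\rangle^2\to0\ \text{ if }h_N\in V_N\text{ converges in }L^2,\qquad \mathbb E\|E_N\|^2\to0\ \text{ if }d\le3.\tag{18}$$

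### Step 5. Proof of (a)

Take $b_N=b$ and fix $\ell\in L^2$. Put
$$Z=\langle\ell,S_N\xi\rangle,\qquad h_N=H_N^{-1}S_N\ell,\qquad q_N=\langle S_N\ell,h_N\rangle,\qquad \phi(\lambda)=\mathbb Ee^{i\lambda Z}.$$
Then $Z=\langle H_N\xi,h_N\rangle$ and $q_N\to\langle\ell,SH^{-1}S\ell\rangle$. Applying (I) with $F=e^{i\lambda Z}$ and $h=h_N$ gives
$$\phi'(\lambda)+\lambda q_N\phi(\lambda)=-i\,\mathbb E\big[\langle E_N,h_N\rangle e^{i\lambda Z}\big].$$
Integrating and using (18),
$$|\phi(\lambda)-e^{-q_N\lambda^2/2}|\le|\lambda|\,\mathbb E|\langle E_N,h_N\rangle|\to0 .$$

For tightness, (P) gives $\mathbb E\|(I-\Pi)S_N\xi\|_{\mathcal X}^2\le\|(I-\Pi)S_N\|_{\mathrm{HS}(L^2,\mathcal X)}^2$ for every Fourier projection $\Pi$. By Lemma 1(2), the right side is bounded and tends to $0$ uniformly in $N$ as $\Pi\uparrow I$. So the laws of $S_N\xi$ are tight, and $S_N\xi\Rightarrow\mathcal N(0,SH^{-1}S)$. Together with Step 3, this proves (a).

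### Step 6. Proof of (b)

Let $d\le3$. By (11), (P), (10) and the kernel identity used in (17),
$$\mathbb E\|x-x^0\|^2\le\varepsilon^2\,\mathbb E\|B_N^*\varphi_N''(y)B_N\|_{\mathrm{HS}}^2\le C\varepsilon^2 .$$
Let $\tilde\Gamma_N=J_N^{s_N}\circ S_N$ on $V_N$, with minimizer $\tilde x_N$. We have $(\varphi_N^{s_N})'(\bar y)=\mathbb E\varphi_N'(y^0)$. So (7) gives
$$\nabla\tilde\Gamma_N(m)=B_N^*\,\mathbb E[\varphi_N'(y^0)-\varphi_N'(y)]=-\int_0^1\mathbb E\big[B_N^*\varphi_N''(y^\theta)B_N(x-x^0)\big]\,d\theta .$$
Because $\mathbb E(x-x^0)=0$, we may replace $\varphi_N''(y^\theta)$ here by $\beta^\theta$, with $b_N=b$. Cauchy–Schwarz, (17) and dominated convergence in $\theta$ give $\|\nabla\tilde\Gamma_N(m)\|=o(\varepsilon)$. By strong convexity,
$$\|m-\tilde x_N\|=o(\varepsilon).$$

Now take $b_N=(\varphi_N^{s_N})''(B_N\tilde x_N)$. These functions are uniformly bounded by (H1) or Step 1, and they converge to $b$ in $L^2$ by (V). With this choice, $H_N=\nabla^2\tilde\Gamma_N(\tilde x_N)$ on $V_N$. By (T) and (18),
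$$2\,\mathrm{KL}\big(\operatorname{law}x\,\big|\,\mathcal N(\tilde x_N,\varepsilon^2H_N^{-1})\big)\le\mathbb E\big\|E_N+H_N(\tilde x_N-m)/\varepsilon\big\|^2\to0 .$$
Relative entropy is invariant under the bijection $S_N:V_N\to V_N$. This proves (b).

### Step 7. Proof of (c)

Put $\eta=\Sigma_N/\tau_N$, so $\eta\to0$, $s=0$ and $r=Ku_*$. Put
$$z=y-\bar y,\qquad T_N=\int_0^1(1-\theta)\,\varphi_N'''(\bar y+\theta z)\,d\theta .$$
By (8) and Step 1, $\mathbb Ez(t)^4\le C\eta^2$ and $\mathbb ET_N(t)^4\le C$. Since $\mathbb Ez=0$, Taylor's formula gives
$$\mathbb E\varphi_N'(y)-\varphi_N'(\bar y)=\mathbb E[z^2T_N]=O(\eta)\quad\text{in }L^\infty .$$

Let $x_N$ minimize $\Gamma_N$, and take $b_N=\int_0^1\varphi_N''\big((1-\theta)B_Nx_N+\theta\bar y\big)\,d\theta$. Then $H_N(m-x_N)=\nabla\Gamma_N(m)$. By (7),
$$m-x_N=-H_N^{-1}B_N^*\,\mathbb E[z^2T_N].\tag{19}$$
Since $H_N\ge I$, we get $\|m-x_N\|\le C\eta$. With (a), this proves the first two assertions. It also shows that the $b_N$, which are uniformly bounded, converge to $b$. Hence $H_N\to H$.

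Now suppose $\Sigma_N\to\infty$ and $\sigma_N^2/\Sigma_N\to\omega$ in measure. By the triangle inequality in $L^2(\mathbb P)$ and (12),
$$\int\big((\mathbb Ez^2)^{1/2}-s_N^{1/2}\big)^2\,dt\le\mathbb E\|y-y^0\|^2=o(\eta).$$
So $\eta^{-1}\mathbb Ez^2\to\omega$ boundedly in measure. Also $T_N\to\frac12\varphi'''(r)$ in $\mathbf L^2$, by (V), which now holds for $j=3$. By Cauchy–Schwarz,
$$\eta^{-1}\mathbb E[z^2T_N]\to\tfrac12\,\omega\,\varphi'''(r)\quad\text{in }L^2 .$$
Apply $\eta^{-1}S_N$ to (19) and use $SH^{-1}B^*=Q^{-1}K^*$. ∎

## 7. Proof of Corollary D

Here $\sigma_N^2\equiv\Sigma_N=\rho^{-1}\sum_k1/\lambda_k^N$, and (2) gives its order. In particular $\Sigma_N\to\infty$.

**Finite limits of $s_N$.** Suppose $s_N=\Sigma_N/\tau_N\to s<\infty$ along a subsequence. Then $\tau_N\to\infty$. Theorem C, whose proof applies to subsequences, gives concentration at $u^s$. This function solves
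$$\rho Lu^s+e^{s/2}e^{u^s}=g .$$
Thus $u^s=u_*$ if and only if $s=0$.

**Infinite limits of $s_N$.** Suppose $s_N\to\infty$ along a subsequence. We show that $\int f\to-\infty$ in probability. By (P), $\operatorname{Var}\int f\le1/(\rho\tau_N)\le C$. So it suffices to show $\int\bar f_N\to-\infty$.

Suppose instead that $\int\bar f_N\ge-C$ along a further subsequence. Identity (7) holds for every $\tau$, and it gives
$$\rho\int\bar f_N+\mathbb E\int e^f=\int g .$$
Hence $\mathbb E\int e^f\le C$. Since $|f|\le2e^f-f$, also $\mathbb E\int|f|\le C$.

Apply (I) with $h=a_N(t)$ and $F=\arctan f(t)$, and integrate in $t$:
$$s_N\,\mathbb E\int\frac1{1+f^2}=\mathbb E\int\big(f+S_N^2(e^f-P_Ng)\big)\arctan f .$$
By the discrete maximum principle and duality, $\|S_N^2\|_{L^1\to L^1}\le1/\rho$. So the right side is bounded. By Jensen's inequality, the left side is at least $s_N(1+\mathbb E\int|f|)^{-2}$, which tends to infinity. This is a contradiction.

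The functional $f\mapsto\int f$ is continuous on $\mathcal X$. Passing to subsequences, the two cases prove statements 1 and 2.

**Statement 3.** Sufficiency is Theorem C(c). For necessity, note that $u_N$ does not depend on $\tau$. So Theorem C, applied with information $\Sigma_N^3$, gives $u_N\to u_*$.

Suppose $\pi_{N,\tau_N}\Rightarrow\mathcal N(0,Q^{-1})$. Then the posteriors are tight, so $\tau_N\to\infty$ by statement 1. They therefore concentrate at $u_*$, and $\Sigma_N/\tau_N\to0$ by statement 2. Theorem C now gives
$$\sqrt{\tau_N}(f-u_N)=\xi_N-\frac{\Sigma_N}{2\sqrt{\tau_N}}\big(Q^{-1}e^{u_*}+o(1)\big),\qquad\xi_N\Rightarrow\mathcal N(0,Q^{-1}),$$
where the $o(1)$ term is deterministic. Since $Q^{-1}e^{u_*}\ne0$, we must have $\Sigma_N/\sqrt{\tau_N}\to0$. ∎
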